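\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Regularity Radius of Delone Sets in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A Delone set in euclidean $3$-space is a uniformly discrete point set that meets every closed ball of some fixed radius $R$. It is a regular system if its symmetry group is transitive on its points. We prove that a Delone set whose clusters of radius $6R$ are mutually equivalent is a regular system. This improves the previous upper bound $10R$ and matches the known lower bound, so the regularity radius in dimension $3$ is exactly $6R$. The proof generates discrete groups from local symmetries, shows that a counterexample would be a stack of doubly periodic layers, and rules out such a stack by means of the crystallographic restriction.
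\end{abstract}

\section{Introduction}

An old question of geometric crystallography asks why identical local arrangements of atoms produce a globally symmetric structure. Its mathematical study began in 1976 with Delone, Dolbilin, Shtogrin and Galiulin~\cite{local}. They proved that a Delone set is a regular system, that is, an orbit of a crystallographic group, as soon as all its points have the same surroundings out to a sufficiently large radius. The least radius that suffices for all Delone sets in $\mathbb{E}^d$ with covering radius $R$ is the {\em regularity radius\/} $\hat\rho_d$. Its determination is the central problem of the local theory of crystals (see \cite{dol18,dol24}).

The exact value has been known only on the line and in the plane, where $\hat\rho_1=2R$ and $\hat\rho_2=4R$. In ordinary space, Shtogrin and Dolbilin independently announced the bound $\hat\rho_3\leq 10R$ long ago. Its proof was carried out by Dolbilin~\cite{dol18} and completed by Dolbilin, Garber, Leopold, Schulte and Senechal~\cite{dglss}. In the other direction, Baburin et al.~\cite{lower}, building on an example of Engel~\cite{engel}, proved that $\hat\rho_d\geq 2dR$. This left the range
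\[ 6R\,\leq\,\hat\rho_3\,\leq\,10R . \]
For the problem in higher dimensions, see \cite{dgss}.

Here we close the gap and prove that $\hat\rho_3=6R$ (Theorem~\ref{main}). One step of our proof, in Section~\ref{axes}, uses a scheme from the classification of regular polygonal complexes by Pellicer and Schulte~\cite{ps}. They generate a discrete group from a few finite stabilizers, recover the figure from this group by Wythoff's construction, and use the special group (the group of linear parts) and the crystallographic restriction to limit the stabilizers. A Delone set comes with no global symmetries to which this scheme could be applied. In that step we show that suitable symmetries of its clusters nevertheless generate discrete groups which act on large parts of the set, and we apply the scheme to those.

Sections~\ref{delone} and \ref{groups} introduce Delone sets and their cluster groups. There we use the results behind the $10R$ bound to divide the possible counterexamples into three kinds. Two of these involve the groups $D_{3h}$ and $D_{5h}$ and are eliminated in Sections~\ref{axes} and \ref{mirrors}. In the main case, one cluster group has index $2$ in another. We show in Section~\ref{indextwo} that this forces the set to split into doubly periodic layers. In Section~\ref{stack} we examine the groups of these layers and finish the proof.

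\section{Delone sets}
\label{delone}

We write $B_y(\rho)$ for the closed ball in $\E$ with center $y$ and radius $\rho$. Isometries act on the left. A set $X\subset\E$ is a {\em Delone set\/} if the distances between its points have a positive lower bound and, for some $R$, every closed ball of radius $R$ meets $X$. The least such $R$ is the {\em covering radius}. Until the final theorem we scale so that $R=1$. The {\em $\rho$-cluster\/} at a point $y\in X$ is $C_y(\rho):=X\cap B_y(\rho)$.

\begin{definition}
An isometry $\ph$ of $\E$ is a {\em $\rho$-map at\/} $y\in X$ if $\ph y\in X$ and $\ph C_y(\rho)=C_{\ph y}(\rho)$. The set $X$ is {\em $\rho$-isometric}, or has {\em mutually equivalent $\rho$-clusters}, if for any $y,y'\in X$ some $\rho$-map at $y$ takes $y$ to $y'$. It is a {\em regular system\/} if its symmetry group is transitive on $X$.
\end{definition}

Two observations will be used constantly. First, if $\ph$ is a $\rho$-map at $y$, then an isometry $\chi$ is a $\rho$-map at $\ph y$ if and only if $\chi\ph$ is a $\rho$-map at $y$. Second, a $(\rho+2)$-map at $y$ is a $\rho$-map at every point of $C_y(2)$.

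By a {\em cell\/} we mean a $3$-polytope of the Delone tessellation of $X$. The cells tile $\E$ face-to-face, their vertices are precisely the points of $X$, and each cell lies in a ball of radius $1$. In particular, every $2$-cluster affinely spans $\E$. Note also that among any three points in a ball of radius $1$ there are two at distance at most $\sqrt3$.

We make $X$ into a graph by calling two distinct points {\em adjacent\/} if their distance is at most $2$. For subsets of $X$, the words connected, component and path refer to this graph. For $A\subseteq X$, let $\partial A$ be the set of points of $X\setminus A$ adjacent to a point of $A$, and let $N(A):=\bigcup_{y\in A}B_y(1)$. Since $N(X)=\E$, the points of $X$ within distance $1$ of a given arc form a connected set. Thus $X$ is connected.

The following lemma is of a well-known type, and the parity argument is that of Tim\'ar~\cite{timar}.

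\begin{lemma}\label{boundary}
Let $K\subset X$ be non-empty and connected, and let $U$ be a component of $X\setminus K$. Then $X\setminus U$ is connected, and $U\cap\partial K$ is non-empty and connected. Hence the components of $X\setminus K$ correspond bijectively to those of $\partial K$.
\end{lemma}

\begin{proof}
Every component of $X\setminus K$ meets $\partial K$, because $X$ is connected. Therefore $X\setminus U$ is connected. Suppose $U\cap\partial K$ is the disjoint union of non-empty sets $Y_1,Y_2$ with no edge between them, and mark the edges that join $K$ to $Y_1$. Every triangle of the graph has an even number of marked edges. The graph is the $1$-skeleton of the nerve of the locally finite covering of $\E$ by the balls $B_y(1)$, $y\in X$, and this nerve is simply connected by the nerve theorem. So every closed walk uses marked edges an even number of times. However, the closed walk that passes from $K$ to $Y_1$, continues inside $U$ to $Y_2$, returns to $K$ and closes up inside $K$, uses exactly one.
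\end{proof}

\section{The cluster groups}
\label{groups}

The {\em cluster group\/} $G_y(\rho)$ consists of the $\rho$-maps at $y$ that fix $y$. It is finite for $\rho\geq2$. If $X$ is $6$-isometric, then the chains
\begin{equation}\label{chain}
G_y(2)\supseteq G_y(4)\supseteq G_y(6)
\end{equation}
at different points $y$ are conjugate. We use Sch\"onflies symbols for finite groups of isometries. In particular, $D_{ph}$ is the symmetry group, of order $4p$, of a general right prism over a regular $p$-gon.

We require the following known results. Part (a) is the local criterion of \cite{local}. Part (b) collects results of Dolbilin and Magazinov~\cite{dm} on the point reflection, of Shtogrin on rotations (proved in \cite{dglss}), of Dolbilin~\cite{dol18} on $T,T_d,O,I$, and of \cite{dglss} on $D_{4d}$. They are summarized in \cite[\S2]{dglss}.

\begin{theorem}\label{known}
Let $X$ be a Delone set in $\E$ with covering radius $1$, and let $y\in X$. Each of the following conditions implies that $X$ is a regular system.
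\begin{itemize}
\item[a)] For some $\rho>0$, the set $X$ is $(\rho+2)$-isometric and $G_y(\rho)=G_y(\rho+2)$.
\item[b)] The set $X$ is $2$-isometric, and $G_y(2)$ contains the point reflection in $y$, or contains a rotation of order at least $6$, or is one of $T$, $T_d$, $O$, $I$, $D_{4d}$.
\end{itemize}
\end{theorem}

Call $X$ {\em exceptional\/} if it is $6$-isometric but is not a regular system. Our aim is to show that exceptional sets do not exist.

\begin{lemma}\label{three}
An exceptional set satisfies one of the following conditions, where $p=3$ or $5$.
\begin{itemize}
\item[{\rm (A)}] $G_y(2)=D_{ph}$, the group $G_y(4)$ has order $p$, and $G_y(6)$ is trivial.
\item[{\rm (B)}] $G_y(2)=D_{ph}$, and $G_y(4)$ has order $4$.
\item[{\rm (C)}] $G_y(a+2)$ has index $2$ in $G_y(a)$, for $a=2$ or for $a=4$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(b) and the list of finite subgroups of ${\rm O}(3)$, the group $G_y(2)$ is one of $C_n$, $S_{2n}$, $C_{nh}$, $C_{nv}$, $D_n$, $D_{nh}$, $D_{nd}$ with $n\leq5$. It is not $D_{4d}$, nor is it one of $D_{3d}$, $D_{4h}$, $D_{5d}$, which contain the point reflection. Hence it is $D_{3h}$ or $D_{5h}$, or its order is $1,2,3,4,5,6,8$ or $10$. By Theorem~\ref{known}(a), both inclusions in (\ref{chain}) are proper. If (C) fails, then both indices are at least $3$. Their product divides $|G_y(2)|$, so $G_y(2)=D_{ph}$ and the indices are $4$ and $p$, in some order.
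\end{proof}

When $G_y(2)=D_{ph}$, we denote by $Z_y$ its unique subgroup of order $p$, by $\ell_y$ the axis of the rotations in $Z_y$, and by $\sigma_y$ the reflection in the plane through $y$ perpendicular to $\ell_y$. This reflection is a central element of $G_y(2)$. Every $2$-map $\ph$ at $y$ carries $Z_y,\ell_y,\sigma_y$ to $Z_{\ph y},\ell_{\ph y},\sigma_{\ph y}$.

It will be useful to compare an exceptional set $X$ with a congruent copy. Since $X$ is not regular, there are a point $x\in X$ and a $6$-map $f$ at $x$ with $fX\neq X$. We fix $x$ and $f$, and put
\[ X':=f^{-1}X,\qquad D:=X\,\triangle\,X',\qquad \delta(w):={\rm dist}(w,D)\quad(w\in\E). \]
The set $D$ is non-empty, closed and discrete. For $y\in X$ we have $\delta(y)>\rho$ if and only if $f$ is a $\rho$-map at $y$. In particular, $\delta(x)>6$.

For each $y\in X\cap X'$ choose a $6$-map $\psi_y$ at $y$ with $\psi_y y=fy$, and set $g_y:=f^{-1}\psi_y$. Then
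\begin{equation}\label{gy}
g_y y=y,\qquad g_yC_y(6)=X'\cap B_y(6).
\end{equation}
Consequently, for $\rho\leq6$,
\begin{equation}\label{gylevel}
g_y\in G_y(\rho)\iff\delta(y)>\rho .
\end{equation}

\section{Sets with local axes}
\label{axes}

Throughout this section $X$ is an exceptional set satisfying (A), so that $Z_y=G_y(4)$. The rotations in $Z_y$ are determined by a $2$-cluster but preserve a $4$-cluster. This margin permits a version of Wythoff's construction, with a finite patch of $X$ in place of the initial vertex. For a non-empty set $A$ of mutually adjacent points of $X$, define
\[ \Gamma_A:=\langle Z_y\mid y\in A\rangle,\qquad Q_A:=\bigcap_{y\in A}B_y(4). \]

\begin{lemma}\label{wythoff}
We have $\gamma(X\cap Q_A)=X\cap\gamma Q_A$ for each $\gamma\in\Gamma_A$. In particular, $\Gamma_A$ is discrete and leaves $X\cap\Gamma_AQ_A$ invariant.
\end{lemma}

\begin{proof}
Suppose the equation holds for $\gamma$, and let $y\in A$ and $S\in Z_y$. Since $Q_A\supseteq B_y(2)$, the isometry $\gamma$ is a $2$-map at $y$. Hence $S':=\gamma S\gamma^{-1}$ lies in $Z_{\gamma y}=G_{\gamma y}(4)$. As $\gamma Q_A\subseteq B_{\gamma y}(4)$, the equation also holds for $S'\gamma=\gamma S$, and the first claim follows by induction. The group is discrete because each of its elements maps the affinely spanning set $C_y(2)$ into $X$.
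\end{proof}

By the {\em axes\/} of a cell, or of one of its faces, we mean the lines $\ell_y$ at its vertices $y$. Every $2$-face has at least two distinct axes, since its vertices are not collinear.

\medskip
\noindent{\bf Case I: The axes of some cell are neither all parallel nor concurrent}
\medskip

We may assume that this cell has at least three distinct axes. Indeed, if it has only two, then they are skew and both are axes of each of its $2$-faces, and hence of each neighboring cell. Since $X$ does not lie on two lines, passing from cell to cell leads to a cell with these two axes and a third.

Let $A$ be the vertex set of the cell, with $A\subset B_c(1)$, say. Then $Q_A\supseteq B_c(3)$. The group $\Gamma:=\Gamma_A$ has no fixed point and so is infinite. Its special group contains $p$-fold rotations about two different lines and so is irreducible. An infinite discrete group with irreducible special group is crystallographic (see \cite[\S3]{ps}). Therefore $p=3$, and the special group, being generated by $3$-fold rotations, is the tetrahedral rotation group.

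Some two distinct axes of the cell are at distance at most $\sqrt3$, since there are three vertices with distinct axes. Furthermore, some two axes are disjoint, and these are at distance at most $2$. Otherwise the axes would meet pairwise without being concurrent and so would be coplanar, whereas no three main diagonals of a cube are parallel to a plane.

We claim that $\Gamma B_c(3)=\E$. There are five space groups with the given special group \cite[Nos.~195--199]{ita}. In suitable cartesian coordinates each contains the cyclic permutation of the coordinates. For some $b>0$, its translation lattice is $b\Z^3$, or $b\Z^3\cup(b\Z^3+\frac b2(1,1,1))$, or the face-centered lattice $bF$, where $F$ consists of the integral vectors with even coordinate sum. In each case the $3$-fold axes with direction $(1,1,1)$ pass through points of $b\Z^3$.

First let $\Gamma$ be $P23$, $I23$ or $F23$. The remaining $3$-fold axes are the images of these under the half-turns about the coordinate axes, so they also pass through points of $b\Z^3$. Thus disjoint $3$-fold axes are at least $b/\sqrt2$ apart, and $b\leq2\sqrt2$. The group contains the translations in $bF$, a lattice with covering radius $b<3$, and the claim follows.

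Now let $\Gamma$ be $P2_13$ or $I2_13$, and take $b$ as the unit for the coordinates. Then $\Gamma$ contains the integral translations and the three screw motions that send $(u,v,w)$ to
\[ (u+\tfrac12,\,\tfrac12-v,\,-w),\qquad(-u,\,v+\tfrac12,\,\tfrac12-w),\qquad(\tfrac12-u,\,-v,\,w+\tfrac12). \]
The difference $v-w$ is an integer on each axis with direction $(1,1,1)$, and hence lies in $\frac12+\Z$ on each axis with direction $(1,-1,-1)$. All pairs of directions are equivalent under $\Gamma$, and distinct parallel axes are at least $b\sqrt{2/3}$ apart. Thus any two distinct $3$-fold axes are at least $b/(2\sqrt2)$ apart, and $b\leq2\sqrt6$.

The $i$-th coordinates of $c$ and its three images under the screw motions are $c_i$, $c_i+\frac12$, $-c_i$, $\frac12-c_i$. If $\|t\|$ denotes the distance from $t$ to $\Z$, then $\|t\|^2+\|t+\frac12\|^2\leq\frac14$. So the squared distances from any point of $\E$ to the four corresponding cosets of the integral lattice add up to at most $\frac32b^2$. One of these distances is therefore at most $b\sqrt{3/8}\leq3$, which proves the claim.

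By Lemma~\ref{wythoff}, $\Gamma$ now leaves all of $X$ invariant. This is impossible, since $G_y(6)$ is trivial.

\medskip
\noindent{\bf Case II: The axes of each cell are parallel or concurrent}
\medskip

Neighboring cells share two distinct axes. Hence either all lines $\ell_y$ are parallel, or all pass through one point $o$. In the latter case every $4$-map at a point $y$ takes the axes of a cell at $y$ to axes, and so fixes $o$. Then all points of $X$ are equidistant from $o$, which is absurd.

We may therefore take all axes to be vertical. Identify $\E$ with $\mathbb{C}\times\mathbb{R}$, write $\pi$ and $h$ for the horizontal and vertical coordinates, and let $\omega$ be a primitive $p$-th root of unity.

Let $y,y'$ be adjacent points with $u:=\pi(y'-y)\neq0$, and put $A:=\{y,y'\}$. The discrete group $\Gamma_A$ contains the horizontal translations in $(1-\omega)u\Z[\omega]$. This forces $p=3$, and then these translations form a lattice with covering radius $|u|$.

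Consider a point $w\in\E$ with $|h(w-y)|\leq2$. A translation in $\Gamma_A$ moves it to within $|u|$ of $\ell_{y'}$, and a rotation in $Z_{y'}$ then moves it to within $|u|$ of $\ell_y$ as well. With $e:=|h(y'-y)|$ we have $|u|^2+e^2\leq4$. So the squared distances of the new point from $y$ and $y'$ are at most
\[ |u|^2+(2+e)^2\leq 8+4e\leq16, \]
and $w\in\Gamma_AQ_A$. By Lemma~\ref{wythoff}, the part of $X$ in the slab $|h(w-y)|\leq2$ is invariant under $\Gamma_A$.

Let $M_y$ be the $\Z[\omega]$-module generated by all $\pi(y'-y)$ with $y'$ adjacent to $y$. The part of $X$ in the slab is invariant under $(1-\omega)M_y$. Hence $M_y$ is discrete, and $M_y=\mu_y\Z[\omega]$ for some $\mu_y\neq0$. The number $\mu:=|\mu_y|$ does not depend on $y$, since $X$ is $2$-isometric.

We claim that $M_y=M_{y'}$ for adjacent points $y,y'$ with $u\neq 0$. If $\sqrt3\mu>2$, then $u$ generates both modules, since their non-zero elements of length less than $\sqrt3\mu$ are generators. If $\sqrt3\mu\leq2$, then $y'+(1-\omega)\mu_y$ is a point of $X$ adjacent to $y'$. So $(1-\omega)\mu_y/\mu_{y'}$ is an element of $\Z[\omega]$ of norm $3$, and hence is a unit multiple of $1-\omega$. This proves the claim.

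It follows that $M_y$ is constant on the vertices of each cell, and so is a fixed module $M$. Then $X$ is invariant under $(1-\omega)M$, and $\pi(w-y)\in M$ for all $w,y\in X$. A generator of $Z_y$ moves $w$ by the vector $(\omega-1)\pi(w-y)$, and is therefore a symmetry of $X$. Again this contradicts the triviality of $G_y(6)$.

\medskip
Both cases having been excluded, we obtain the following result.

\begin{theorem}\label{noA}
No exceptional set satisfies {\rm (A)}.
\end{theorem}

\section{Sets with local mirrors}
\label{mirrors}

Next let $X$ be an exceptional set satisfying (B). Then $G_y(4)$ is a Sylow $2$-subgroup of $G_y(2)$, so
\[ \sigma_y\in G_y(4),\qquad G_y(2)=Z_y\,G_y(4). \]

\subsection{The group $D_{3h}$}

For $p=3$ we consider a nearest point at which $X$ and $X'$ differ, as Dolbilin and Magazinov~\cite{dm} did for locally antipodal sets. Let $z\in D$ be nearest to $x$. For $0\leq t\leq 6$, let $c_t$ be the point of the segment from $z$ to $x$ at distance $t$ from $z$, so that $\delta(c_t)=t$. Since $|z-x|>6$, the only point of $D$ in $B_{c_6}(6)$ is $z$.

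By discreteness, some $y\in X$ lies in $B_{c_t}(1)$ for values $t>3$ arbitrarily close to $3$. Then $\delta(y)>2$, $|y-c_3|\leq1$ and $|y-z|\leq4$. By (\ref{gy}) and (\ref{gylevel}) there is an $S\in Z_y$ with
\[ D\cap B_y(4)=C_y(4)\,\triangle\,SC_y(4). \]
This set is invariant under $\sigma_y$ and meets each $Z_y$-orbit in an even number of points. Hence it contains a point $z_1\neq z$ of the orbit of $z$, as well as the point $z_2:=\sigma_yz_1\neq z$.

The components of $z-y$ and $z_2-y$ along $\ell_y$ cancel. Their components perpendicular to $\ell_y$ have equal length and make an angle of $120^\circ$. Thus $|z+z_2-2y|\leq|z-y|\leq4$. Since $c_6=2c_3-z$, we obtain
\[ |z_2-c_6|\leq|z+z_2-2y|+2|y-c_3|\leq6, \]
a contradiction.

\subsection{The group $D_{5h}$}

For $p=5$ we use Shtogrin's device of looking at the nearest points off the axis (see \cite{dglss}). Let $s\leq2$ be the distance from $y$ to $X\setminus\ell_y$, which does not depend on $y$. Call the points of $X\setminus\ell_y$ at distance $s$ from $y$ the {\em near points\/} of $y$. In this subsection coordinates and distances are measured in units of $s$. Then
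\begin{equation}\label{star}
y,q\in X,\;\;|q-y|<1\quad\Longrightarrow\quad q\in\ell_y .
\end{equation}
In particular, $X$ contains no regular pentagon with side less than $1$. We place the origin at a point $o\in X$ and take $\ell_o$ to be the third, vertical, coordinate axis.

\medskip
\noindent{\bf Case I: Some near point of $o$ is not on the mirror of $\sigma_o$}
\medskip

The orbit of this point under $\langle Z_o,\sigma_o\rangle$ is the vertex set of a pentagonal prism. Its vertices lie on the unit sphere, at latitudes $\pm\lambda$ with $0<\lambda<90^\circ$. The vertical edges have length $2\sin\lambda$. The horizontal edges have length $2\sin36^\circ\cos\lambda\geq1$, so that $\cos\lambda>0.85$.

We claim that $\ell_v$ is vertical at each vertex $v$ of the prism. If $\lambda<30^\circ$, this follows from (\ref{star}). So let $\lambda\geq30^\circ$.

A point $(0,0,\pm e)$ of $X$ with $0<e<1$ would have squared distance $1+e^2-2e\sin\lambda<1$ from five vertices of the prism, contrary to (\ref{star}). As $X$ is $2$-isometric, no two points of $X$ are then at distance less than $1$. The vertices of a cell now show that $s\leq\sqrt3$. So all points within $1.06$ units of $o$ belong to its $2$-cluster.

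Let $w\in X\setminus\ell_o$ have $|w|\leq1.06$ and latitude $\lambda'$. Its $Z_o$-orbit is a pentagon with side at least $1$, so $\cos\lambda'>0.85/1.06>0.8$. Choose a prism vertex $v$ on the same side of the mirror whose longitude is within $36^\circ$ of that of $w$. The cosine of the angle between $v$ and $w$ is at least $\cos\lambda\cos\lambda'\cos36^\circ>0.55$. Hence
\[ |w-v|^2<1+|w|^2-1.1|w|<1, \]
and so $w=v$. It follows that, for every $y\in X$, a point of $X\setminus\ell_y$ within distance $1.06$ of $y$ is at distance exactly $1$ from $y$.

Apply this at a vertex $v$ of the prism. Its two horizontal edges have length at most $2\sin36^\circ\cos30^\circ<1.06$ and cannot both lie on $\ell_v$, so their length is $1$. Then the vertical edge has length $2\sin\lambda=1.051\ldots$, and must lie on $\ell_v$. The claim is proved.

Now write $\zeta$ for the complex number of modulus $1$ and argument $72^\circ$. Take upper vertices $v,v'$ with horizontal components $u$ and $\zeta u$. A rotation in $Z_v$ sends $o$ to a point $q\in X$ with height $0$ and horizontal component $(1-\zeta^{-1})u$. The horizontal component of $v'-q$ is $(2\cos72^\circ-1)u$, which is non-zero and shorter than $u$. Hence $|v'-q|<1$ and $q\notin\ell_{v'}$, contrary to (\ref{star}).

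\medskip
\noindent{\bf Case II: All near points of $o$ are on the mirror of $\sigma_o$}
\medskip

In this case a segment of length $1$ between two points of $X$ is parallel or perpendicular to the axis at each of its ends. Let $y$ be a near point of $o$, say $y=(1,0,0)$. Then $y_\pm:=(\cos72^\circ,\pm\sin72^\circ,0)$ are near points as well. By (\ref{star}), if $q\in X$ and $|q-y_\pm|<1$, then $q-y_\pm$ is parallel or perpendicular to the vector $y_\pm$.

Since $\sigma_o\in G_o(4)$ fixes $y$, it lies in $G_y(2)$ and preserves $\ell_y$. So $\ell_y$ is vertical or horizontal, and therefore is parallel to one of the coordinate axes.

If $\ell_y$ is vertical, a rotation in $Z_y$ sends $o$ to $q=(1-\cos72^\circ,\sin72^\circ,0)$. Then $q-y_+=(1-2\cos72^\circ,0,0)$, which we have just excluded.

If $\ell_y$ is the first coordinate axis, then $y$ has near points $q=(1,\cos\beta,\sin\beta)$ for five equally spaced angles $\beta$. One of them has $|\cos\beta|\geq\cos18^\circ$. For the appropriate sign we then have $\langle q,y_\pm\rangle>1.2$ and $|q-y_\pm|^2=3-2\langle q,y_\pm\rangle<1$. As $q$ is not a multiple of $y_\pm$, this is excluded too.

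Hence $\ell_y$ is parallel to the second coordinate axis, and a rotation in $Z_y$ sends $o$ to $(1-\cos72^\circ)y+(0,0,\sin72^\circ)$. The same reasoning applies to all five points in the $Z_o$-orbit of $y$. It yields a regular pentagon in $X$ with side $2\sin36^\circ(1-\cos72^\circ)<1$, which is impossible.

\medskip
This disposes of both values of $p$.

\begin{theorem}\label{noB}
No exceptional set satisfies {\rm (B)}.
\end{theorem}

\section{Sets with a step of index $2$}
\label{indextwo}

We come to the main case. In this section and the next, $X$ is an exceptional set, and $a\in\{2,4\}$ is such that $G_y(a+2)$ has index $2$ in $G_y(a)$. No other information about the cluster groups is needed.

\subsection{The classes}

Call two points of $X$ {\em linked\/} if they are adjacent and have the same $a$-maps. A {\em class\/} is an equivalence class of the relation generated by linking. A class $K$ is connected, and all its points have the same $a$-maps, which we call the $a$-maps at $K$.

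If $\ph$ is an $a$-map at $K$, it takes linked points of $K$ to linked points, by the first observation in Section~\ref{delone}. The same applies to $\ph^{-1}$, so $\ph K$ is a class. Moreover, $\ph(\partial K)=\partial(\ph K)$, since $a\geq2$. In particular, all classes are congruent. The $a$-maps at $K$ which preserve $K$ form a group $\Gamma_K$ acting transitively on $K$. This group is discrete, because its elements map a fixed $2$-cluster into $X$.

The assumption on the index enters only through the next lemma.

\begin{lemma}\label{link}
If $y,y'\in X$ are adjacent and $\delta(y),\delta(y')$ both lie in the interval $(a,a+2]$, then $y$ and $y'$ are linked.
\end{lemma}

\begin{proof}
Put $g:=g_y$. By (\ref{gylevel}), $g$ lies in $G_y(a)$ but not in $G_y(a+2)$. Therefore
\[ G_y(a)=G_y(a+2)\cup G_y(a+2)g^{-1}. \]
Since $\delta(y')>a$, we have $C_{y'}(a)=X'\cap B_{y'}(a)$. As $B_{y'}(a)\subseteq B_y(6)$, it follows from (\ref{gy}) that $g^{-1}$ is an $a$-map at $y'$.

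Now let $\ph$ be any $a$-map at $y$, and let $\psi$ be a $6$-map at $y$ with $\psi y=\ph y$. Then $\psi^{-1}\ph\in G_y(a)$. So $\ph=\chi$ or $\ph=\chi g^{-1}$, for some $(a+2)$-map $\chi$ at $y$. Such a map $\chi$ is an $a$-map at both $y'$ and $g^{-1}y'$. Hence $\ph$ is an $a$-map at $y'$. The converse follows by symmetry.
\end{proof}

\begin{lemma}\label{separate}
For every class $K$, the set $X\setminus K$ has at least two components.
\end{lemma}

\begin{proof}
By Lemma~\ref{boundary}, the number of components of $X\setminus K$ is that of $\partial K$, and so is the same for all classes. It suffices to find one class with the stated property.

Let $A$ be the component of $x$ in $\{y\in X\mid\delta(y)>a+2\}$. Choose $z\in X$ with $\delta(z)\leq1$, and let $V$ be the component of $z$ in $X\setminus A$. By Lemma~\ref{boundary}, the set $Y:=V\cap\partial A$ is non-empty and connected. On $Y$ we have $a<\delta\leq a+2$. Hence $Y$ lies in a single class $K$, by Lemma~\ref{link}. Now $f$ is an $a$-map at $K$, so $\delta>a$ on $K$ and $z\notin K$.

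In particular, some point of $X$ is adjacent to a point of a different class. Applying $a$-maps, we see that every point is. So there is a point $x_1\notin K$ equal or adjacent to $x$. It is not in $V$, since otherwise it would be in $Y$. A path from $z$ to $x_1$ must leave $V$, and can do so only from a point of $Y\subseteq K$. Thus $z$ and $x_1$ lie in different components of $X\setminus K$.
\end{proof}

Recall that every discrete group of euclidean isometries leaves invariant an affine subspace on which a subgroup of finite index acts as a lattice of translations of full rank (see \cite[\S5.4]{rat}). Let $E_K$ be such a subspace for $\Gamma_K$. All points of $K$ have the same distance $t$ from $E_K$, and $E_K$ lies within bounded distance of $K$.

\begin{lemma}\label{plane}
The subspace $E_K$ is a plane, and $X\setminus K$ has exactly two components. Each of them contains all points of $X$ that are sufficiently far from $E_K$ on one side.
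\end{lemma}

\begin{proof}
We first show that every component $U_0$ of $X\setminus K$ has points arbitrarily far from $K$. Put $K^{(0)}:=K$. Given a class $K^{(n)}$ and a component $U_n$ of its complement, choose a class $K^{(n+1)}\subseteq U_n$. The connected set $X\setminus U_n$ lies in one component of $X\setminus K^{(n+1)}$. By Lemma~\ref{separate} there is another component $U_{n+1}$, and $U_{n+1}\subseteq U_n\setminus K^{(n+1)}$.

Every path from $U_n$ to $K$ meets each of the distinct classes $K^{(1)},\ldots,K^{(n)}$. On the other hand, two points of $X$ at bounded distance are joined by a path of bounded length, through points within distance $1$ of the segment between them. So $U_0$ has points arbitrarily far from $K$, and hence from $E_K$.

Let $\Omega$ be the set of points of $\E$ at distance more than $t+1$ from $E_K$. Two points of $X$ joined by an arc in $\Omega$ lie in the same component of $X\setminus K$, and every component meets $\Omega$. If $\dim E_K\neq2$, then $\Omega$ is empty or arcwise connected, contrary to Lemma~\ref{separate}. So $E_K$ is a plane, $\Omega$ consists of two half-spaces, and the lemma follows.
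\end{proof}

\subsection{The layers}

A class $K'\neq K$ lies in one component of $X\setminus K$, so $E_{K'}$ is parallel to $E_K$. We take all these planes to be horizontal. Let $U^+(K)$ and $U^-(K)$ be the components of $X\setminus K$ containing the sufficiently high and the sufficiently low points, respectively. The sets $\partial^\pm K:=U^\pm(K)\cap\partial K$ are the two components of $\partial K$.

If $K'\subseteq U^+(K)$, then the connected set $K\cup U^-(K)$ misses $K'$ and so lies in $U^-(K')$. Together with the same argument upside down, this gives
\begin{equation}\label{order}
K'\subseteq U^+(K)\iff K\subseteq U^-(K').
\end{equation}
Suppose that two distinct classes $K',K''\subseteq U^+(K)$ both meet $\partial K$. Then $K\cup K''$ is connected and misses $K'$, so $K''\subseteq U^-(K')$. Likewise $K'\subseteq U^-(K'')$, contrary to (\ref{order}). Hence each class is adjacent to exactly one class above it, and similarly to exactly one below it. Since $X$ is connected and does not lie in a slab, the classes form a sequence $(K_i)_{i\in\Z}$ with $\partial^\pm K_i\subseteq K_{i\pm1}$.

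An $a$-map $\ph$ at a class takes it to a class, and so takes horizontal planes to horizontal planes. For any isometry $\ph$ with the latter property, put $\ep(\ph):=+1$ or $-1$ according as it preserves or reverses the upward direction.

\begin{lemma}\label{sign}
If $\ph$ is an $a$-map at $K$ and $\ep=\ep(\ph)$, then $\ph(\partial^{\pm}K)=\partial^{\pm\ep}(\ph K)$.
\end{lemma}

\begin{proof}
Let $q$ be the highest point of $N(K)$ on some vertical line that meets $K$. The open ray above $q$ is covered by the disjoint closed sets $N(U^+(K))$ and $N(U^-(K))$, and its high points lie in the first. Hence $q\in N(U^+(K))$, and some $u\in\partial^+K$ is within distance $1$ of $q$.

The point $\ph q$ is the highest or the lowest point of $N(\ph K)$ on a vertical line, according as $\ep=1$ or $-1$. The same argument gives $\ph q\in N(U^\ep(\ph K))$, and therefore $\ph u\in\partial^\ep(\ph K)$. This suffices, since $\ph$ maps the components of $\partial K$ onto those of $\partial(\ph K)$.
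\end{proof}

By Lemma~\ref{sign} and the transitivity of $a$-maps, there are two possibilities. Either every point of every class $K_i$ is adjacent to both $K_{i-1}$ and $K_{i+1}$, or every such point is adjacent to exactly one of them. In the first case, define the {\em layers\/} by $L_j:=K_j$. In the second, let $L_{2i}$ and $L_{2i+1}$ consist of the points of $K_i$ adjacent to $K_{i-1}$ and to $K_{i+1}$, respectively. Then $\partial^-K_i=L_{2i-1}$ and $\partial^+K_i=L_{2i+2}$. Since $K_i$ is connected, some point of it is adjacent to the other half of $K_i$, and by applying $a$-maps we see that every point is.

In both cases, every point of $L_j$ is adjacent to both $L_{j-1}$ and $L_{j+1}$, and
\begin{equation}\label{nbr}
\partial L_j=L_{j-1}\cup L_{j+1}.
\end{equation}
Each layer lies in one or two horizontal planes, because the points of a class $K$ are equidistant from $E_K$. The translations in $\Gamma_K$ form a two-dimensional horizontal lattice, and by Lemma~\ref{sign} they preserve each layer in $K$.

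Finally, let $\ph$ be a $6$-map at $y\in L_j$, with $\ph y\in L_k$ and $\ep=\ep(\ph)$. Lemma~\ref{sign} gives $\ph L_{j+i}=L_{k+\ep i}$ for $|i|\leq1$. We claim that $\ph$ is a $2$-map at every point of $L_{j-2},\ldots,L_{j+2}$. If $a=2$, this holds because $\ph$ is a $2$-map at some point of each of these layers, and each layer lies in a class. If $a=4$, then for the same reason $\ph$ is a $4$-map at every point of $L_{j-1},L_j,L_{j+1}$, and the claim follows from (\ref{nbr}). Thus $\ph(\partial L_{j+i})=\partial(\ph L_{j+i})$ for $|i|\leq2$. Using (\ref{nbr}) we can now identify $\ph L_{j\pm2}$, and then $\ph L_{j\pm3}$.

The outcome of this section is the following structure theorem.

\begin{theorem}\label{layers}
An exceptional set satisfying {\rm (C)} has a partition into non-empty layers $L_j$, $j\in\Z$, with the following properties.
\begin{itemize}
\item[a)] Each layer lies in one or two horizontal planes and is invariant under a two-dimensional lattice of horizontal translations.
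\item[b)] If $\ph$ is a $6$-map at $y\in L_j$ and $\ph y\in L_k$, then $\ph$ takes horizontal planes to horizontal planes, and $\ph L_{j+i}=L_{k+\ep(\ph)i}$ for $|i|\leq3$.
\end{itemize}
\end{theorem}

\section{The groups of the layers}
\label{stack}

It remains to show that an exceptional set cannot have layers as in Theorem~\ref{layers}. Let $P_j$ be the group of isometries that preserve the height of every point and map $L_j$ onto itself. This is a plane crystallographic group. We denote its translation lattice by $\Lambda_j\subset\mathbb{C}$, and again write $\pi$ for the projection of $\E$ onto the horizontal plane $\mathbb{C}$.

For $y\in L_j$, let $W_n(y)$ be the stabilizer of $y$ in $P_{j-n}\cap\cdots\cap P_{j+n}$. By Theorem~\ref{layers}(b), the lattices $\Lambda_j$ are mutually congruent, and the chains
\begin{equation}\label{W}
W_0(y)\supseteq W_1(y)\supseteq W_2(y)\supseteq W_3(y)
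\end{equation}
at different points $y$ are conjugate.

\begin{lemma}\label{proper}
All three inclusions in {\rm (\ref{W})} are proper.
\end{lemma}

\begin{proof}
Apply $f^{-1}$ to the layers of $X$ to obtain layers $L_j'$ of $X'$. By Theorem~\ref{layers}(b), applied to $f$ at $x$, we can number these consecutively so that $L_j'=L_j$ for seven consecutive values of $j$. However, $X'\neq X$. After shifting and possibly reversing both numberings, we may assume that
\[ L_j'=L_j\quad(-6\leq j\leq0),\qquad L_1'\neq L_1 . \]
Let $n\in\{0,1,2\}$ and $y\in L_{-n}$. Put $g:=g_y=f^{-1}\psi_y$ and $\ep:=\ep(g)$. Theorem~\ref{layers}(b), applied to $\psi_y$, gives
\[ gL_{-n+i}=L'_{-n+\ep i}\qquad(|i|\leq3). \]
If $\ep=1$, then $g\in W_n(y)$ and $gL_1=L_1'$. If $\ep=-1$, then $g^2\in W_n(y)$ and
\[ g^2L_1=gL'_{-2n-1}=gL_{-2n-1}=L_1'. \]
In either case $W_n(y)\neq W_{n+1}(y)$. By conjugacy this holds at every point of $X$.
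\end{proof}

The crystallographic restriction now leaves very little room. The order of $W_0(y)$ is $1,2,3,4,6,8$ or $12$, and by Lemma~\ref{proper} it is a product of at least three primes. So $W_0(y)$ is dihedral of order $8$ or $12$, the group $W_1(y)$ has order $4$ or $6$, and
\begin{equation}\label{trivial}
W_3(y)=\{1\}.
\end{equation}
In particular, $W_0(y)$ realizes the full special group of $P_j$, so the $P_j$-orbit of $y\in L_j$ is $y+\Lambda_j$. Moreover, $\Lambda_j=\lambda_j\mathcal{O}$, where $\mathcal O$ is the ring of Gaussian integers if $|W_0(y)|=8$, and the ring of Eisenstein integers if $|W_0(y)|=12$. The modulus $|\lambda_j|$ does not depend on $j$.

Next we show that
\begin{equation}\label{coset}
y,y'\in L_j\mbox{ have the same height}\quad\Longrightarrow\quad y'-y\in\Lambda_j .
\end{equation}
A $6$-map $\ph$ at $y$ with $\ph y=y'$ preserves $L_j$. If $\ep(\ph)=1$, then $\ph\in P_j$. Otherwise the heights occurring in $L_j$ are symmetric about that of $y$. As there are at most two of them, $L_j$ is planar, and the product of $\ph$ with the reflection in its plane lies in $P_j$. Either way $y'$ is in the $P_j$-orbit of $y$, which proves (\ref{coset}).

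A subgroup of ${\rm O}(2)$ of order $4$ contains the half-turn, and one of order $6$ contains the $3$-fold rotations. Accordingly, let $\zeta\in\mathcal O$ be $-1$ if $|W_1(y)|=4$, and a primitive cube root of unity if $|W_1(y)|=6$. Then, for every $y\in X$, the group $W_1(y)$ contains the rotation
\[ S_y\colon\; w\mapsto w+(\zeta-1)\pi(w-y). \]

For $y\in L_j$ and $\lambda\in\Lambda_j$, the product $S_{y+\lambda}S_y^{-1}$ is the translation by $(1-\zeta)\lambda$, and it preserves $L_{j+1}$. Hence $(1-\zeta)\lambda_j/\lambda_{j+1}$ is an element of $\mathcal O$ with the same norm, $4$ or $3$, as $1-\zeta$. Every such element is a unit multiple of $1-\zeta$. It follows that all $\Lambda_j$ are equal to one lattice $\Lambda$.

If $y\in L_j$ and $w\in L_{j+1}$, then $w$ and $S_yw$ are points of $L_{j+1}$ of the same height. So (\ref{coset}) gives $(\zeta-1)\pi(w-y)\in\Lambda$. Adding and subtracting such relations, we obtain the same relation for any two points $y,w$ of $X$. Therefore $S_y$ preserves every layer. Thus $S_y$ is a non-trivial element of $W_3(y)$, contrary to (\ref{trivial}).

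\begin{theorem}\label{noC}
No exceptional set satisfies {\rm (C)}.
\end{theorem}

By Lemma~\ref{three} and Theorems~\ref{noA}, \ref{noB} and \ref{noC}, there are no exceptional sets. On the other hand, by the main theorem of \cite{lower}, for every $R>0$ and every positive $\rho<6R$ there is a Delone set in $\E$ with covering radius $R$ which is $\rho$-isometric but is not a regular system. Restoring the scale, we arrive at our main result.

\begin{theorem}\label{main}
Every Delone set in $\E$ with covering radius $R$ and with mutually equivalent $6R$-clusters is a regular system. No smaller radius has this property, so $\hat\rho_3=6R$.
\end{theorem}

Thus the lower bound $2dR$ of \cite{lower} is attained in dimensions $1$, $2$ and $3$. Our argument does not decide whether it is attained for $d\geq4$, since Lemma~\ref{three} and the count in this section are particular to ordinary space.

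\end{document}
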